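\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\numberwithin{equation}{section}

\newtheorem{defin}[equation]{Definition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}

\renewcommand{\epsilon}{\varepsilon}
\def\C{\mathbb{C}}
\def\dm{\mathbb{D}^m}
\def\cldm{(\mathbb{D}^-)^m}
\def\F{\mathcal{F}}
\def\Pol{\mathcal{P}}
\def\Q{\mathcal{Q}}
\def\hinfdel{H_\delta^\infty}
\def\hinfm{H_{\bf m}^\infty}

\title{On the Representation of Holomorphic Functions on Polyhedra by Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Agler--McCarthy--Young theorem on norm-preserving Oka extension. A least squares problem and a convexity argument take the place of the realization formula.
\end{abstract}

\section{Introduction}

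\subsection{Oka's Theorem}

An $m$-tuple $\delta=(\delta_1,\ldots,\delta_m)$ of polynomials in $d$ variables determines the polyhedra
\[
G_\delta=\delta^{-1}(\dm),\qquad K_\delta=\delta^{-1}(\cldm).
\]
Oka's extension theorem passes from function theory on such a set to function theory on a polydisk.

\begin{thm}[Oka \cite{oka}]\label{oka}
Suppose that $K_\delta\subseteq\mathbb{D}^d$. Every function $\phi$ holomorphic near $K_\delta$ has the form $\phi(\lambda)=\Phi(\lambda,\delta(\lambda))$ on $K_\delta$, with $\Phi$ holomorphic near $(\mathbb{D}^-)^{d+m}$.
\end{thm}

Agler, McCarthy and Young \cite{amy} found a sharp form of this theorem, in which $\delta$ is unrestricted and $\Phi$ is a function of $\delta$ alone. The purpose of this note is to give a simpler proof of their result.

\subsection{The Representation of $\hinfdel$}

Let $\F_\delta$ be the class of commuting $d$-tuples $T$ of bounded Hilbert space operators such that $\|\delta_l(T)\|\le1$ for every $l$, and let $\sigma(T)$ be the Taylor spectrum. For $\phi$ holomorphic on $G_\delta$ and $\Phi$ holomorphic on $\dm$, put
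\[
\|\phi\|_\delta=\sup_{\substack{T\in\F_\delta\\ \sigma(T)\subseteq G_\delta}}\|\phi(T)\|,
\qquad
\|\Phi\|_m=\sup_{\substack{C\in\F_m\\ \sigma(C)\subseteq\dm}}\|\Phi(C)\|,
\]
where $\F_m$ consists of the commuting $m$-tuples of contractions. The functions for which these quantities are finite form the spaces $\hinfdel$ and $\hinfm$. The main theorem of \cite{amy} is the following.

\begin{thm}[{\cite[Theorem 1.18]{amy}}]\label{main}
Let $\delta$ be any $m$-tuple of polynomials in $d$ variables, and let $\phi$ be holomorphic on $G_\delta$.
\begin{enumerate}
\item[a)] $\phi$ lies in $\hinfdel$ exactly when $\phi=\Phi\circ\delta$ for some $\Phi\in\hinfm$.
\item[b)] Every such $\Phi$ satisfies $\|\phi\|_\delta\le\|\Phi\|_m$.
\item[c)] When $\phi\in\hinfdel$, some such $\Phi$ satisfies $\|\phi\|_\delta=\|\Phi\|_m$.
\end{enumerate}
\end{thm}

\subsection{Bounds near $K_\delta$}

As $t$ increases to $1$, the open sets $G_{t\delta}$ decrease to $K_\delta$. If $\phi$ is holomorphic on one of them, then for $t$ near $1$ one can define
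\[
\|\phi\|^+_{t\delta}=\sup_{T\in\F_{t\delta}}\|\phi(T)\|,
\qquad\text{and then}\qquad
\rho(\phi)=\lim_{t\to1^-}\|\phi\|^+_{t\delta}.
\]
We say that $\Phi$ \emph{represents} $\phi$ if $\Phi$ is holomorphic near $\cldm$ and $\phi=\Phi\circ\delta$ on $G_{t\delta}$ for some $t<1$. This is the sense in which the identity is used in the proofs in \cite{amy}; see also Section~\ref{remarks}.

\begin{thm}[{\cite[Theorem 1.16]{amy}}]\label{bounds}
Let $\phi$ be holomorphic on $G_{s\delta}$ for some $s<1$. Then $\phi$ is represented by some $\Phi$ if and only if $\rho(\phi)<\infty$, and in that case
\[
\rho(\phi)=\inf\{\|\Phi\|_m:\ \Phi\text{ represents }\phi\}.
\]
\end{thm}

\subsection{Earlier Proofs}

The difficulty lies in part c) of Theorem~\ref{main}. In \cite{amy} it is deduced from the realization theorems of Agler \cite{ag90} and of Ambrozie and Timotin \cite{at} (see also \cite{bb}). Agler and McCarthy \cite[Section 3]{am} later shortened the argument by working with diagonalizable matrices, and theirs is the simplest proof that we know of. It separates a cone of kernels to decompose $1-\overline{\phi(\mu)}\phi(\lambda)$ on a finite set, turns the decomposition into an isometry, and forms the transfer function of that isometry. It then uses the fact that transfer functions lie in the unit ball of $\hinfm$, and ends with a normal families argument.

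A second approach to problems of this kind rests on the theorem that a quotient of an operator algebra is again an operator algebra. It goes back to Cole, Lewis and Wermer \cite{clw}, and is developed by means of the Blecher--Ruan--Sinclair theorem in \cite{pa,jkm,mp}.

The proof below needs no kernel decomposition, no realization and no theory of operator algebras. We look for a polynomial $p$ that makes
\[
\|p\|_m^2+R\sum_{\lambda\in\Lambda}|\phi(\lambda)-p(\delta(\lambda))|^2
\]
small, where $\Lambda$ is finite and $R$ is large. If $\|p\|_m^2$ is replaced by a single quadratic form, this is a least squares problem. Its optimal value, viewed as a function of the data $\phi$, is itself a quadratic form, and the coordinate functions act on the resulting space as a tuple in $\F_\delta$. The definition of $\|\phi\|_\delta$ therefore bounds the optimal value (Lemma~\ref{one}). Convexity gives one polynomial that serves for all forms (Lemma~\ref{all}), and Montel's theorem gives $\Phi$. Since the interpolation conditions are only penalized, we never have to ask whether they can be met, or whether $\delta$ is injective.

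Several of the ingredients are borrowed. The description of $\|\cdot\|_m$ by positive forms belongs to Agler's approach to cyclic operators. It is developed by Hartz and Wang \cite{hw}, who also perturb forms to make them definite. Lemma~\ref{all} is an instance of Fan's minimax theorem \cite{fan}, whose standard proof we include. Amar \cite{amar} used minimax in a similar way to pass from $H^2$ estimates to $H^\infty$ estimates in the corona problem. The concluding limit is as in \cite{am}. What we have not found elsewhere is Lemma~\ref{one}, a penalized substitute for the quotient construction, and its use to prove Theorem~\ref{main}.

\section{The Functional Calculus}

The norms above are defined through Taylor's calculus \cite{tay1,tay2}, and we use only its basic properties. Let $T$ be a commuting tuple whose spectrum lies in an open set $U$.
\begin{enumerate}
\item[(T1)] The map $f\mapsto f(T)$ is linear, and is continuous from ${\rm Hol}(U)$, with locally uniform convergence, to the operator norm. It has its usual meaning on polynomials, and is unaffected by shrinking $U$.
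\item[(T2)] $\sigma(q(T))=q(\sigma(T))$ for every polynomial map $q$. For a tuple of matrices, $\sigma(T)$ is the set of joint eigenvalues.
\item[(T3)] If $\sigma(S)\subseteq U$ and a bounded operator $X$ satisfies $T^rX=XS^r$ for all $r$, then $f(T)X=Xf(S)$. In particular, $f(T)v=f(\lambda)v$ whenever $v$ is a joint eigenvector of $T$ with eigenvalue $\lambda$.
\end{enumerate}

\section{Contractive Forms}\label{forms}

A \emph{positive form} on a complex vector space is a function $v\mapsto[v,v]$, where $[\cdot,\cdot]$ is a semi-inner product. Equivalently, it is a function $v\mapsto\|Av\|^2$, where $A$ is a linear map into a Hilbert space. Let $\Pol=\C[z_1,\ldots,z_m]$.

\begin{defin}
$\Q$ is the set of positive forms $Q$ on $\Pol$ such that $Q(1)\le1$ and $Q(z_lp)\le Q(p)$ for all $p\in\Pol$ and $1\le l\le m$.
\end{defin}

If $C\in\F_m$ and $x$ is a unit vector, then $p\mapsto\|p(C)x\|^2$ belongs to $\Q$. Hence
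\begin{equation}\label{sup}
\|p\|_m^2\le\sup_{Q\in\Q}Q(p),\qquad p\in\Pol.
\end{equation}
The set $\Q$ is convex, and by polarization it is closed under pointwise limits. It is pointwise bounded, because each $\sqrt Q$ is a seminorm that is at most $1$ on monomials. By Tychonoff's theorem, $\Q$ is compact in the topology of pointwise convergence.

For the rest of this section fix $\phi\in\hinfdel$, a nonempty finite set $\Lambda\subseteq G_\delta$ and a number $R>0$. Write $|f|_\Lambda^2=\sum_{\lambda\in\Lambda}|f(\lambda)|^2$, and set
\[
J(Q,p)=Q(p)+R\,|\phi-p\circ\delta|_\Lambda^2 .
\]

\begin{lem}\label{one}
For each $Q\in\Q$ we have $\inf_{p\in\Pol}J(Q,p)\le\|\phi\|_\delta^2$.
\end{lem}

\begin{proof}
For $f\in\C^\Lambda$ define
\[
N(f)=\inf_{p\in\Pol}\big(Q(p)+R\,|f-p\circ\delta|_\Lambda^2\big).
\]
We must bound $N(\phi)$. If $Q(p)=\|Ap\|^2$, then $N(f)$ is the squared distance from $(0,\sqrt R f)$ to the linear subspace $\{(Ap,\sqrt R\,(p\circ\delta)|_\Lambda):p\in\Pol\}$ of a Hilbert direct sum. This is the squared norm of an orthogonal projection of $(0,\sqrt Rf)$, so $N$ is a positive form. Moreover,
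\begin{equation}\label{N}
N(1)\le1,\qquad N(\delta_lf)\le N(f).
\end{equation}
For the first inequality take $p=1$. For the second, replace $(f,p)$ by $(\delta_lf,z_lp)$. Neither term in the infimum increases, since $Q(z_lp)\le Q(p)$ and $|\delta_l|<1$ on $\Lambda$.

Let $\eta>0$, and make $\C^\Lambda$ a Hilbert space by
\begin{equation}\label{hilb}
\|f\|^2=N(f)+\eta\,|f|_\Lambda^2 .
\end{equation}
Let $T$ be the $d$-tuple of multiplications by the coordinate functions on this space. The indicator functions of the points of $\Lambda$ form a basis of joint eigenvectors. So $\sigma(T)=\Lambda$, and $g(T)$ is multiplication by $g$ for every $g\in{\rm Hol}(G_\delta)$. By \eqref{N} each $\delta_l(T)$ is a contraction, that is, $T\in\F_\delta$. Therefore
\[
N(\phi)\le\|\phi(T)1\|^2\le\|\phi\|_\delta^2\,\|1\|^2\le\|\phi\|_\delta^2\,(1+\eta\,\#\Lambda).
\]
Now let $\eta\to0$.
\end{proof}

\begin{lem}\label{all}
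For each $c>\|\phi\|_\delta^2$ there is a polynomial $p$ such that
\[
\|p\|_m^2+R\,|\phi-p\circ\delta|_\Lambda^2\le c .
\]
\end{lem}

\begin{proof}
The function $J$ is continuous and affine in $Q$, and convex in $p$. By Lemma~\ref{one} the open sets $\{Q:J(Q,p)<c\}$ cover $\Q$, so finitely many of them do, say those given by $p_1,\ldots,p_k$. This means that the compact convex set
\[
\big\{(J(Q,p_i)-c)_{i=1}^k:\ Q\in\Q\big\}\subseteq\mathbb{R}^k
\]
misses the closed cone $[0,\infty)^k$. A strictly separating hyperplane provides weights $w_i\ge0$, with sum $1$, such that $\sum_iw_iJ(Q,p_i)<c$ for all $Q\in\Q$. By convexity, $p=\sum_iw_ip_i$ satisfies $J(Q,p)<c$ for all $Q\in\Q$. Take the supremum over $Q$ and use \eqref{sup}.
\end{proof}

\section{Oka Representations}

\subsection{The Proof of Theorem \ref{main}}\label{pfmain}

We may assume that $G_\delta$ is nonempty. Part a) follows from b) and c).

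For b), let $T\in\F_\delta$ with $\sigma(T)\subseteq G_\delta$. Then $\delta(T)\in\F_m$, and its spectrum lies in $\dm$ by (T2). The Taylor polynomials $\Phi_n$ of $\Phi$ converge to $\Phi$ locally uniformly on $\dm$, so $\Phi_n\circ\delta\to\phi$ locally uniformly on $G_\delta$. By (T1),
\[
\phi(T)=\lim_n\Phi_n(\delta(T))=\Phi(\delta(T)),
\]
and hence $\|\phi(T)\|\le\|\Phi\|_m$.

For c), let $(\lambda_j)$ be a dense sequence of distinct points of $G_\delta$. Lemma~\ref{all} gives polynomials $p_n$ with
\begin{equation}\label{pn}
\|p_n\|_m^2+n\sum_{j=1}^n|\phi(\lambda_j)-p_n(\delta(\lambda_j))|^2\le\|\phi\|_\delta^2+\frac1n .
\end{equation}
Points of $\dm$ are tuples in $\F_m$, so the $p_n$ are uniformly bounded on $\dm$. By Montel's theorem a subsequence converges locally uniformly to some $\Phi\in{\rm Hol}(\dm)$. The second term in \eqref{pn} forces $\Phi(\delta(\lambda_j))=\phi(\lambda_j)$ for all $j$, so $\phi=\Phi\circ\delta$ by continuity. The first term and (T1) give $\|\Phi(C)\|\le\|\phi\|_\delta$ for every $C\in\F_m$ with spectrum in $\dm$. Thus $\|\Phi\|_m\le\|\phi\|_\delta$, and b) gives equality. \qed

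\subsection{The Proof of Theorem \ref{bounds}}

This is a rescaling of Theorem~\ref{main}, as in \cite{amy}. Let $s\le u<t<1$. By (T2), a tuple in $\F_{t\delta}$ has its spectrum in $K_{t\delta}\subseteq G_{u\delta}$, and it also belongs to $\F_{u\delta}$. So $\|\phi\|_{t\delta}\le\|\phi\|^+_{t\delta}\le\|\phi\|_{u\delta}$, and
\[
\rho(\phi)=\lim_{t\to1^-}\|\phi\|_{t\delta}.
\]

Suppose that $\Phi=\sum c_\alpha z^\alpha$ represents $\phi$, and put $\Psi_t(z)=\Phi(z/t)$. For $t$ near $1$ we have $\sum|c_\alpha|t^{-|\alpha|}<\infty$, and $\phi=\Psi_t\circ(t\delta)$ on $G_{t\delta}$. By (T1), the norm $\|\cdot\|_m$ of a power series is at most the sum of the moduli of its coefficients. Hence $\|\Phi\|_m<\infty$, and Theorem~\ref{main} b) gives
\[
\|\phi\|_{t\delta}\le\|\Psi_t\|_m\le\|\Phi\|_m+\sum_\alpha|c_\alpha|(t^{-|\alpha|}-1).
\]
Letting $t\to1$, we obtain $\rho(\phi)\le\|\Phi\|_m$.

Conversely, suppose that $\rho(\phi)<\infty$ and let $\epsilon>0$. Choose $t\in(s,1)$ with $\|\phi\|_{t\delta}<\rho(\phi)+\epsilon$. By Theorem~\ref{main} c), $\phi=\Psi\circ(t\delta)$ on $G_{t\delta}$ for some $\Psi$ with $\|\Psi\|_m=\|\phi\|_{t\delta}$. The function $\Phi(z)=\Psi(tz)$ is holomorphic on $t^{-1}\dm$ and represents $\phi$. Since $\Phi(C)=\Psi(tC)$ for $C\in\F_m$, we get $\|\Phi\|_m\le\|\Psi\|_m<\rho(\phi)+\epsilon$. \qed

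\section{Remarks}\label{remarks}

The comparison of norms made in Theorems 4.5 and 6.1 of \cite{amy} needs no further work. Call a commuting tuple of $n\times n$ matrices \emph{generic} if it has $n$ distinct joint eigenvalues.

\begin{cor}
If $\phi$ is holomorphic on $G_\delta$, then $\|\phi\|_\delta$ is the supremum of $\|\phi(T)\|$ over the generic tuples $T$ such that $\|\delta_l(T)\|<1$ for all $l$.
\end{cor}

\begin{proof}
Call the supremum $M$. By (T2), $M\le\|\phi\|_\delta$, so we may assume that $M<\infty$. The tuple in Lemma~\ref{one} is generic. Each $\delta_l(T)$ strictly decreases the second term of \eqref{hilb} for $f\ne0$, and so has norm less than $1$, the space being finite dimensional. Thus Section~\ref{forms} and the construction in Subsection~\ref{pfmain} apply with $M$ in place of $\|\phi\|_\delta$. They give $\phi=\Phi\circ\delta$ with $\|\Phi\|_m\le M$, and Theorem~\ref{main} b) yields $\|\phi\|_\delta\le M$.
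\end{proof}

Theorem~\ref{oka} follows by the direct sum argument of \cite{amy}, which we recall. Let $\gamma=(\lambda,\delta)$, so that $K_\gamma=K_\delta$. The compact sets $K_{t\gamma}$ decrease to $K_\delta$, so $\phi$ is holomorphic near $K_{t\gamma}$ for some $t<1$. Any sequence $T_n$ in $\F_{t\gamma}$ is bounded by $1/t$, so $T=\bigoplus T_n$ also lies in $\F_{t\gamma}$. By (T3), $\|\phi(T_n)\|\le\|\phi(T)\|$ for all $n$. Hence $\|\phi\|^+_{t\gamma}<\infty$, and Theorem~\ref{bounds} applies to $\gamma$. This deduction uses the existence of Taylor's calculus in infinite dimensions in an essential way, and we claim no simplification of it.

Finally, in Theorem~\ref{bounds} it is not enough to require $\phi=\Phi\circ\delta$ at the points of $K_\delta$. Take $d=1$, $\delta=(1+\lambda^2,1-\lambda^2)$ and $\phi(\lambda)=\lambda$. Then $K_\delta=\{0\}$, where $\phi$ agrees with $0\circ\delta$. But $\F_\delta$ contains every operator whose square is zero, so $\rho(\phi)=\infty$. When some $K_{s\delta}$ with $s<1$ is compact, the sets $G_{t\delta}$ form a neighborhood base of $K_\delta$, and our convention amounts to equality of germs along $K_\delta$.

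\begin{thebibliography}{99}

\bibitem{ag90} J.~Agler, On the representation of certain holomorphic functions defined on a polydisc, in \emph{Topics in Operator Theory: Ernst D. Hellinger Memorial Volume}, Oper. Theory Adv. Appl. 48, Birkh\"auser, 1990, 47--66.

\bibitem{am} J.~Agler and J.~E. McCarthy, Operator theory and the Oka extension theorem, \emph{Hiroshima Math. J.} 45 (2015); arXiv:1212.5282.

\bibitem{amy} J.~Agler, J.~E. McCarthy and N.~J. Young, On the representation of holomorphic functions on polyhedra, \emph{Michigan Math. J.} 62 (2013); arXiv:1111.0661. Theorem numbers refer to the arXiv version.

\bibitem{amar} E.~Amar, On the To\"eplitz corona problem, \emph{Publ. Mat.} 47 (2003), 489--496.

\bibitem{at} C.-G. Ambrozie and D.~Timotin, A von Neumann type inequality for certain domains in $\C^n$, \emph{Proc. Amer. Math. Soc.} 131 (2003), 859--869.

\bibitem{bb} J.~A. Ball and V.~Bolotnikov, Realization and interpolation for Schur--Agler-class functions on domains with matrix polynomial defining function in $\C^n$, \emph{J. Funct. Anal.} 213 (2004), 45--87.

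\bibitem{clw} B.~Cole, K.~Lewis and J.~Wermer, Pick conditions on a uniform algebra and von Neumann inequalities, \emph{J. Funct. Anal.} 107 (1992), 235--254.

\bibitem{fan} K.~Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. U.S.A.} 39 (1953), 42--47.

\bibitem{hw} M.~Hartz and Y.~Wang, On the Schur--Agler norm, arXiv:2602.14047 (2026).

\bibitem{jkm} M.~Jury, G.~Knese and S.~McCullough, Agler interpolation families of kernels, \emph{Oper. Matrices} 3 (2009); arXiv:0905.0356.

\bibitem{mp} M.~Mittal and V.~I. Paulsen, Operator algebras of functions, \emph{J. Funct. Anal.} 258 (2010); arXiv:0907.5184.

\bibitem{oka} K.~Oka, Sur les fonctions analytiques de plusieurs variables I. Domaines convexes par rapport aux fonctions rationnelles, \emph{J. Sci. Hiroshima Univ. Ser. A} 6 (1936), 245--255.

\bibitem{pa} V.~I. Paulsen, Operator algebras of idempotents, \emph{J. Funct. Anal.} 181 (2001), 209--226.

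\bibitem{tay1} J.~L. Taylor, A joint spectrum for several commuting operators, \emph{J. Funct. Anal.} 6 (1970), 172--191.

\bibitem{tay2} J.~L. Taylor, The analytic-functional calculus for several commuting operators, \emph{Acta Math.} 125 (1970), 1--38.

\end{thebibliography}

\end{document}
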